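# Diffusion and Viscosity of Liquid Iron under Earth's Core Conditions: Simulation Cells without Hydrodynamic Size Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-principles values of the diffusion coefficient $D$ of liquid iron come from small periodic cells, in which flow between images causes errors of order $1/L$ and $1/N$. We show that both can be removed by changing the topology of the cell. Within linear hydrodynamics, with an arbitrary wavevector-dependent viscosity and atomic form factor, we prove that the cell-averaged $D$ has only these two algebraic errors. The second is proportional to $1-b_1$, where $b_1$ is the number of conserved momentum components. Both vanish in a hexagonal cell with $c/a=1.16149$ whose top and bottom faces are joined with a half-turn. This cell holds 0.6% more atoms than a cube with the same distance between images. The published "magic" periodic cell holds 2.79 times as many, and we prove that any periodic cell cancelling even the first error needs more than 1.75 times as many. A second half-turn cell gives both $D$ and the shear viscosity from atomic displacements, again with no algebraic error. Published data on iron are used to estimate the errors removed. No new simulations are reported.

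## 1. Introduction

This paper sets out to remove the hydrodynamic size error from simulations of transport in liquid iron. The diffusion coefficient $D$ and viscosity $\eta$ of this liquid enter models of convection in the Earth's outer core. They cannot yet be measured at core pressures, so our knowledge of them rests largely on calculation.

Alfè, Kresse and Gillan (AKG) [1] found from first-principles molecular dynamics that $D\approx5\times10^{-9}$ m² s⁻¹ and $\eta=8$–$15$ mPa s in the core. Their dynamical results came from 67 atoms. Using an inverse-power reference system of up to 499 atoms, they judged the size error of $D$ to be below 10%. Later calculations have covered alloys and higher pressures, and machine-learned potentials now allow larger cells [2–4], but direct first-principles cells remain small.

The leading size error is well understood. In a cube of side $L$ it is $-2.837297\,k_BT/6\pi\eta L$ [5,6], and it can be subtracted if $\eta$ is known or estimated [7]. The next term is inversely proportional to the number of atoms $N$. It is known for a rigid sphere [6,8], but in general it has to be fitted to several runs [9]. The leading error also depends on cell shape [10]. Busch and Paschek used this in their "OrthoBoXY" cell, of proportions $1:1:2.79336$, where it vanishes in two directions and the anisotropy of $D$ gives $\eta$ [11–13]. The drawback is that most of the atoms serve only to make the cell long.

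Here we obtain the whole size dependence for every way of closing a flat cell on itself, and use it to construct two new cells. The first has no algebraic error in $D$ and is as compact as a cube, which we prove impossible with periodic boundaries. The second has no algebraic error in either $D$ or $\eta$. These results are exact within the hydrodynamic theory stated below. They are not theorems about the Newtonian motion of $N$ atoms.

Several ingredients are borrowed. Screw boundaries have been used to simulate membranes [14] and helical structures [15]. Antiperiodic boundaries are known to remove a structure-dependent $1/L^3$ error in lattice electrodynamics [16], which is the closest precedent for our mechanism. The mode counting on flat manifolds is standard [17]. We know of no earlier use of these ideas to cancel size errors in transport coefficients.

Section 2 derives the size dependence. In Sec. 3 we test it on periodic cells and establish their limitations. The new cells and the application to iron are in Sec. 4, and Sec. 5 gives our conclusions.

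## 2. Methods

A cell is specified by a group of rigid motions $\gamma\mathbf x=R_\gamma\mathbf x+\mathbf t_\gamma$ that carry each atom to its images. No motion except the identity may have a fixed point. We write $V=L^3$ for the cell volume and $\ell$ for the least distance between a point and any of its images. Periodic boundaries have every $R_\gamma=I$.

Velocity fields must obey $\mathbf u(\gamma\mathbf x)=R_\gamma\mathbf u(\mathbf x)$. The number of independent uniform flows that do so is the first Betti number $b_1$ of the cell. It equals the number of conserved components of total momentum, which are set to zero as usual. Let $\mathbf u_j$ be the real, normalised, divergence-free fields with $-\nabla^2\mathbf u_j=k_j^2\mathbf u_j$ and $k_j>0$.

Our physical assumption is the one behind the existing corrections. An atom is carried by these shear modes, in addition to making local motions that do not depend on the cell. Its diffusion tensor at $\mathbf x$ is then

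$$
\mathsf D(\mathbf x)=D_{\rm loc}I+\sum_j\frac{\Phi(k_j)}{k_j^2}\,\mathbf u_j(\mathbf x)\mathbf u_j(\mathbf x)^T . \tag{1}
$$

For example, if the atom samples the flow with form factor $w(k)$ and the viscosity is $\eta(k)$, the Green–Kubo integral of each mode gives $\Phi=k_BT\,w(k)^2/\eta(k)$ [18,19]. We require only that $\Phi$ be a smooth, isotropic, rapidly decreasing function of $\mathbf k$. We can then write

$$
\Phi(k)=\Phi_0+\Phi_1k^2+k^4\Psi(k),\qquad \Phi_0=k_BT/\eta, \tag{2}
$$

with $\Psi$ smooth. In the infinite liquid, (1) becomes $D_\infty I$. In the cell we consider $D_{\rm cell}=\frac13\langle{\rm tr}\,\mathsf D\rangle$, where brackets denote a volume average. This is one sixth of the slope of the mean-square displacement after the microscopic transient. A small correction at very long times is bounded in Sec. 4.4.

Let $\mathcal L=\nabla\nabla^T-I\nabla^2$, and let $\check\psi$ be the inverse Fourier transform of a smooth, isotropic, rapidly decreasing function $\psi$. Convolution with $\mathcal L\check\psi$ annihilates gradients and uniform fields, and multiplies $\mathbf u_j$ by $k_j^2\psi(k_j)$. Writing its kernel once in modes and once in images gives

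$$
\sum_jk_j^2\psi(k_j)\,\mathbf u_j\mathbf u_j^T=\sum_\gamma(\mathcal L\check\psi)(\mathbf x-\gamma\mathbf x)R_\gamma . \tag{3}
$$

The identity element supplies the infinite-liquid value. For the Gaussian $g_t(r)=(4\pi t)^{-3/2}e^{-r^2/4t}$, the other terms are

$$
\mathsf J_t=\sum_{\gamma\ne1}(\mathcal Lg_t)(\mathbf x-\gamma\mathbf x)R_\gamma
=\sum_jk_j^2e^{-tk_j^2}\mathbf u_j\mathbf u_j^T-\frac{I}{t(4\pi t)^{3/2}} . \tag{4}
$$

The first form is exponentially small as $t\to0$, and the second is $O(t^{-5/2})$ as $t\to\infty$.

To apply this to (1), choose any $\tau>0$ and write

$$
\frac{\Phi}{k^4}=\int_\tau^\infty(\Phi_0t+\Phi_1)e^{-tk^2}dt+\psi_\tau,\qquad
\psi_\tau=\Psi+\int_0^\tau(\Phi_0t+\Phi_1)e^{-tk^2}dt .
$$

The first equation shows that $\psi_\tau$ decreases rapidly, and the second that it is smooth at $k=0$. We use (3) for $\psi_\tau$ and (4) for the Gaussians. The two ranges of $t$ join up, and we obtain

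$$
\mathsf D(\mathbf x)-D_\infty I=\Phi_0\mathsf X+\Phi_1\mathsf Y+\mathsf E, \tag{5}
$$

$$
\mathsf X=\int_0^\infty t\,\mathsf J_t\,dt,\qquad
\mathsf Y=\int_0^\infty\mathsf J_t\,dt,\qquad
\mathsf E=\sum_{\gamma\ne1}(\mathcal L\check\Psi)(\mathbf x-\gamma\mathbf x)R_\gamma .
$$

The tensors $\mathsf X$ and $\mathsf Y$ are purely geometrical. At fixed shape they scale as $1/L$ and $1/L^3$.

The remainder $\mathsf E$ is short-ranged. Since $\Psi$ is smooth, $\check\Psi$ decays rapidly, and it satisfies $\nabla^4\check\Psi=\check\Phi$ for $r>0$. Hence

$$
\check\Psi(r)=\frac1{6r}\int_r^\infty s(s-r)^3\,\check\Phi(s)\,ds . \tag{6}
$$

All images are at least $\ell$ away, and at most $(2r/\ell+1)^3$ lie within distance $r$. Therefore $\mathsf E$ decreases faster than any power of $\ell$. It is $O(e^{-\ell/\xi})$ if $\check\Phi=O(e^{-r/\xi})$, and it is exactly zero if the range of $\check\Phi$ is less than $\ell$.

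We now take the average trace of (5). Define

$$
K(t)=\frac1V\sum_je^{-tk_j^2}-\frac{2}{(4\pi t)^{3/2}},
$$

so that $\langle{\rm tr}\,\mathsf J_t\rangle=-K'(t)$ and $K(\infty)=0$. The vector modes of the cell consist of the $\mathbf u_j$, the $b_1$ uniform flows, and the gradients of all scalar modes except the constant. The heat kernels of vector and scalar fields are $\sum_\gamma g_t(\mathbf x-\gamma\mathbf y)R_\gamma$ and $\sum_\gamma g_t(\mathbf x-\gamma\mathbf y)$. Subtracting their traces gives

$$
K(t)=\frac{1-b_1}{V}+\sum_{\gamma\ne1}({\rm tr}\,R_\gamma-1)\,\langle g_t(\mathbf x-\gamma\mathbf x)\rangle . \tag{7}
$$

Thus $\langle{\rm tr}\,\mathsf Y\rangle=K(0^+)=(1-b_1)/V$. With $Z=\langle{\rm tr}\,\mathsf X\rangle$, we arrive at our basic result:

$$
\boxed{\;D_{\rm cell}-D_\infty=\frac13\left[\Phi_0Z+(1-b_1)\frac{\Phi_1}{V}+\langle{\rm tr}\,\mathsf E\rangle\right].\;} \tag{8}
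$$

The algebraic error therefore vanishes for every $\Phi$ if and only if $b_1=1$ and $Z=0$. The first condition concerns only the topology of the cell, and the second its shape.

We need $\mathsf X$ and $\mathsf Y$ explicitly for one family of cells. Take a lattice of vectors $\boldsymbol\lambda$ in the $xy$ plane, with area $A$ per point and reciprocal vectors $\mathbf q$. Add the motion

$$
(x,y,z)\mapsto(\sigma x,\sigma y,z+c),\qquad R={\rm diag}(\sigma,\sigma,1).
$$

The choice $\sigma=1$ gives a periodic cell, with $b_1=3$. The choice $\sigma=-1$ gives a *half-turn cell*, with $b_1=1$. In both, $V=Ac$ and the images lie in layers at heights $nc$. With $I_\parallel={\rm diag}(1,1,0)$ and $\hat{\boldsymbol\lambda}=\boldsymbol\lambda/\lambda$, the result is

$$
\mathsf X=\kappa_\sigma\frac cA I_\parallel+{\sum_{\boldsymbol\lambda\ne0}}^{\!*}\frac{I+\hat{\boldsymbol\lambda}\hat{\boldsymbol\lambda}^T}{8\pi\lambda}+\mathsf X',
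\qquad\kappa_{+1}=\tfrac1{12},\quad\kappa_{-1}=\tfrac14, \tag{9}
$$

$$
\mathsf Y=-\frac{1+\sigma}{2V}I_\parallel+\sum_{\boldsymbol\lambda\ne0}\frac{3\hat{\boldsymbol\lambda}\hat{\boldsymbol\lambda}^T-I}{4\pi\lambda^3}+\mathsf Y' . \tag{10}
$$

The star denotes analytic continuation in the power of $\lambda$ [20].

To derive these, apply Poisson summation within each layer of (4), and put $h_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. The $\mathbf q=0$ part of layer $n$ is $-\sigma^nI_\parallel\,\partial_th_t(nc)/A$. Moreover,

$$
W(t)=\sum_n\sigma^nh_t(nc)=\frac1c\sum_ke^{-tk^2},
$$

where $k$ runs over even multiples of $\pi/c$ for $\sigma=1$ and odd multiples for $\sigma=-1$.

For $\mathsf X$, we have $-\int_0^\infty tW'dt=c^{-1}\sum_{k\ne0}k^{-2}=\kappa_\sigma c$, which gives the first term of (9). Layer 0 with its $\mathbf q=0$ part removed is Ewald's representation of the starred sum, because $\int_0^\infty t\,\mathcal Lg_t\,dt$ is the Oseen tensor $(I+\hat{\mathbf r}\hat{\mathbf r}^T)/8\pi r$.

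For $\mathsf Y$, we keep layer 0 whole and use $\int_0^\infty\mathcal Lg_t\,dt=\mathcal L(1/4\pi r)$. The $\mathbf q=0$ parts of the other layers contribute $-I_\parallel W(\infty)/A$, which is the first term of (10).

The terms left over have $n\ne0$ and $\mathbf q\ne0$. They follow from the one-dimensional transforms of $(q^2+k_z^2)^{-1}$ and $(q^2+k_z^2)^{-2}$, which are $e^{-q|z|}/2q$ and $(1+q|z|)e^{-q|z|}/4q^3$. The parts odd in $z$ cancel between layers $\pm n$, leaving

$$
\Phi_0\mathsf X'+\Phi_1\mathsf Y'=\frac1A\sum_{n\ne0}\sum_{\mathbf q\ne0}\cos[(1-\sigma^n)\,\mathbf q\cdot\mathbf x]\;\mathsf G(\mathbf q,|n|c)R^n . \tag{11}
$$

In the axes $(\hat{\mathbf q},\hat{\mathbf z}\times\hat{\mathbf q},\hat{\mathbf z})$,

$$
\mathsf G(\mathbf q,z)=e^{-qz}\left[\frac{\Phi_0}{4q}\,{\rm diag}(1-qz,\,2,\,1+qz)+\frac{\Phi_1q}{2}\,{\rm diag}(-1,0,1)\right]. \tag{12}
$$

Layers with $\sigma^n=-1$ average to zero over the cell. Let $S=\sum^*\lambda^{-1}$, and let $H$ be the translation period along $z$, which is $c$ for a periodic cell and $2c$ for a half-turn cell. Then

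$$
Z=\frac{2\kappa_\sigma c}{A}+\frac{S}{2\pi}+\frac2A\sum_{\mathbf q\ne0}\frac1{q(e^{qH}-1)} . \tag{13}
$$

For a square lattice of spacing $a$, the known sums are $S=-3.900265/a$ and $\sum\lambda^{-3}=9.033622/a^3$. For a triangular lattice they are $-4.213423/a$ and $11.034176/a^3$ [20].

## 3. Periodic cells

As a check on these formulae, we first recover the established results. For a cube, (13) gives

$$
ZL=2(0.083333-0.310373+0.001255)=-0.45157 .
$$

Thus $Z/3=-2.8373/6\pi L$, in agreement with Refs. [5,6]. A force spread over a thin spherical shell of radius $R_0$ has $\Phi_1=-\Phi_0R_0^2/3$. The second term of (8) is then $2k_BTR_0^2/9\eta L^3$, which is the known next correction [6,8].

For a tall periodic cell with a square base, the primed terms are negligible. Equation (9) gives $\mathsf X_{xx}=0$ at $c=-9AS/4\pi=2.79336\,a$, and there $-6\pi c\,\mathsf X_{zz}=8.1711$. These are the two OrthoBoXY constants [11]. A triangular base does somewhat better, with $V=2.263\,\ell^3$.

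Equation (10) shows that the OrthoBoXY cell has $\mathsf Y_{xx}=0.004/V$. Its in-plane diffusion coefficient therefore has an accidentally small $1/N$ error. Its viscosity does not, because

$$
\mathsf D_{xx}-\mathsf D_{zz}=0.1552\,\frac{\Phi_0}{\ell}\left(1+4.64\,\frac{\Phi_1}{\Phi_0\ell^2}\right). \tag{14}
$$

One might hope for a more compact magic cell among the oblique lattices. We now prove that *in every periodic cell with $V\le\frac74\ell^3$, the tensor $\mathsf X$ is negative definite.*

Set $\ell=1$, fix a unit vector $\mathbf e$, and split the integral for $\mathsf X$ at $t=s=1/16$. For $t<s$ we use the image form of (4) and the inequality $t\,\mathbf e\cdot(\mathcal Lg_t)\mathbf e\le g_t$. For $t>s$ we use the mode form. With $\mathbf R$ and $\mathbf k$ running over the direct and reciprocal lattices,

$$
\mathbf e\cdot\mathsf X\mathbf e\le\sum_{\mathbf R\ne0}\frac{{\rm erfc}(2|\mathbf R|)}{4\pi|\mathbf R|}+\frac1V\sum_{\mathbf k\ne0}\Big(s+\frac1{k^2}\Big)e^{-sk^2}-\pi^{-3/2}. \tag{15}
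$$

Suppose that $\mathbf R\ne\pm\mathbf R'$ are congruent modulo twice the lattice. Then $(\mathbf R\pm\mathbf R')/2$ are nonzero lattice vectors, so $|\mathbf R|^2+|\mathbf R'|^2\ge4$. There are seven nonzero congruence classes, so at most 14 nonzero vectors are shorter than $\sqrt2$. For larger radii $r$ we use the packing bound $(2r+1)^3$. This gives

$$
\sum_{\mathbf R\ne0}e^{-4|\mathbf R|^2}\le14(e^{-4}-e^{-8})+\int_8^\infty(1+\sqrt u)^3e^{-u}du<0.274 . \tag{16}
$$

The integral is below $65.2\,e^{-8}$, as one sees by replacing the concave function $\ln(1+\sqrt u)$ by its tangent at $u=8$. Since ${\rm erfc}\,y\le e^{-y^2}/y\sqrt\pi$, the first sum in (15) is below $0.274/8\pi^{3/2}<0.0062$. Poisson summation also gives

$$
\frac1V\sum_{\mathbf k\ne0}e^{-sk^2}\le1.274\,(4/\pi)^{3/2}-\tfrac47<1.259 .
$$

Put $k_*^2=16\pi^2/7$. If we replace $1/k^2$ by $1/k_*^2$ in the second sum of (15), that sum is below $1.259\,(s+k_*^{-2})<0.1345$. It remains to add the excess from vectors shorter than $k_*$.

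The cross product of two independent reciprocal vectors is $4\pi^2/V$ times a nonzero lattice vector, so they cannot both be shorter than $k_*$. Every lattice plane has area at least $\sqrt3/2$ per point, so every $k\ge\sqrt3\,\pi/V>k_*/2$. At most one pair $\pm\mathbf k$ is therefore involved, and its excess is at most the positive part of

$$
\left(\frac{2V}{3\pi^2}-\frac{2}{Vk_*^2}\right)e^{-3\pi^2/16V^2}.
$$

This positive part is nondecreasing in $V$ and is below $0.0370$ at $V=7/4$. Altogether,

$$
\mathbf e\cdot\mathsf X\mathbf e<0.0062+0.1345+0.0370-0.1795<0 , \tag{17}
$$

as claimed.

We conclude that in a compact periodic cell, diffusion is too slow at order $1/L$ in every direction, and so in every average over directions. The error can be removed there only by a correction or an extrapolation. In addition, (8) shows that the direction average has the error $-2\Phi_1/3V$ in every periodic cell, whatever its shape.

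## 4. Liquid iron

### 4.1 A representative half-turn cell

In a half-turn cell $b_1=1$, so the $1/N$ term of (8) is absent. By (13), the $1/L$ term vanishes when

$$
c=-\frac{AS}{\pi}-4\sum_{\mathbf q\ne0}\frac1{q(e^{2cq}-1)} . \tag{18}
$$

We choose a triangular base, for which $A=\sqrt3\,a^2/2$ and $-AS/\pi=1.161491\,a$. The six shortest reciprocal vectors have $q=7.2552/a$, so for $1.16\le c/a\le1.17$ the last term of (18) is smaller than $2\times10^{-7}a$ in magnitude. By continuity, (18) has a solution at

$$
\boxed{\;c/a=1.16149,\qquad\ell=a,\qquad V=1.0059\,\ell^3 .\;} \tag{19}
$$

In this cell

$$
D_{\rm cell}=D_\infty+\tfrac13\langle{\rm tr}\,\mathsf E\rangle \tag{20}
$$

for every $\Phi$. Nothing has to be corrected, and neither $\eta$ nor an atomic radius has to be known. Each atom has six images at distance $\ell$, just as in a cube. Table I compares the cell with the periodic alternatives.

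The reason for the cancellation is simple. The half-turn makes planar shear flows antiperiodic along $z$, so the longest has wavelength $2c$. It adds more mobility than any mode of a periodic cell of the same height, and it can balance the retarding images in the atom's own layer without making the cell long.

Only the direction average is free of error. From (9) and (10),

$$
\langle\mathsf D_{zz}\rangle-D_\infty\simeq-0.1676\,\Phi_0/a-0.878\,\Phi_1/a^3, \tag{21}
$$

and each in-plane component deviates by half as much in the opposite sense. This prediction offers a direct test of the theory.

### 4.2 The viscosity

The stress components $P_{xy}$, $P_{xx}-P_{yy}$ and $2P_{zz}-P_{xx}-P_{yy}$ are invariant under the half-turn. The Green–Kubo method of AKG can therefore be used in the cell (19), with three components instead of five.

We can also obtain $\eta$ from displacements alone, without the error shown in (14). Take a rectangular base with sides $a_x>a_y$, and put $p=a_x/a_y$. The extra shape parameter lets us impose $\langle\mathsf Y_{xx}\rangle=0$ as well as $Z=0$. Summing along rows parallel to $y$ gives [20]

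$$
a_yS=2\Big(\gamma_E+\ln\frac p{4\pi}\Big)+8\sum_{m,m'\ge1}K_0(2\pi mm'p), \tag{22}
$$

$$
4\pi a_y^3\,(\mathsf Y-\mathsf Y')_{xx}=\frac{2\pi^2}{3p^2}-2\zeta(3)+32\pi^2\sum_{m,m'\ge1}m^2K_0''(2\pi mm'p), \tag{23}
$$

where $\gamma_E$ is Euler's constant and $K_0$ is the modified Bessel function.

For $1.6\le p\le1.7$, the last term of (18) and its derivative with respect to $c$ are very small, so (18) defines $c$ as a continuous function of $p$. The right side of (23) falls from above $0.16$ to below $-0.12$ over this interval, while $4\pi a_y^3\langle\mathsf Y'_{xx}\rangle$ is of order $10^{-3}$ or less. A simultaneous solution therefore exists.

Near the solution, the Bessel series in (23) contributes $0.00405$ and the $\mathsf Y'$ term contributes $-0.00053$. This gives $p=1.6556$ and $a_yS=-2.8992$, and hence

$$
a_x:a_y:c=1.656:1:1.528,\qquad\ell=a_y,\qquad V=2.53\,\ell^3 . \tag{24}
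$$

To evaluate $\mathsf X_{xx}$ we use $\sum^*\lambda_x^2/\lambda^3=-a_x\,\partial S/\partial a_x=-1.9990/a_y$. Then (9) gives $a_y\langle\mathsf X_{xx}\rangle=0.23071-0.19489-0.00002=0.0358$. Up to the short-ranged remainder $\mathsf E$, a single run thus yields

$$
\boxed{\;D_\infty=D_{\rm cell},\qquad\eta=\frac{0.0358\,k_BT}{a_y\,(\langle\mathsf D_{xx}\rangle-D_{\rm cell})} .\;} \tag{25}
$$

This cell is smaller than the OrthoBoXY cell with the same $\ell$. The price is statistical: for iron at $\ell=8.3$ Å, the difference in (25) is only about 5% of $D$. The formula suits long runs with fitted potentials, and the Green–Kubo method remains preferable for short first-principles runs.

### 4.3 The reference system

To estimate how much these errors matter in iron, we use the AKG results for their reference system at $T=4300$ K and $\rho=10700$ kg m⁻³. We assume that their cells were cubic and take their value $\eta=7.0$ mPa s. Table II shows that the usual $1/L$ correction leaves a systematic drift with $N$. The corrected values are described, to within the rounding of the data, by

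$$
(7.26+25/N)\times10^{-9}\ {\rm m^2\,s^{-1}} . \tag{26}
$$

This is the form required by (8), with $\Phi_1/\Phi_0\approx-3.8$ Å$^2$. Four rounded values cannot prove that the drift has this origin, so the following figures are estimates.

For 67 atoms, the raw $D$ is 16% too low, and the corrected $D$ is 5% too high. The cell (19) removes both terms with the same number of atoms. An OrthoBoXY cell with the same $\ell$ needs 187 atoms, and by (14) its viscosity would be too high by about a third.

The first-principles values of AKG at this state are $D=(5.2\pm0.2)\times10^{-9}$ m² s⁻¹ and $\eta=8.5\pm1$ mPa s. If $\Phi_1/\Phi_0$ is the same as in the reference system, the two corrections are $+1.26$ and $-0.31$ in units of $10^{-9}$ m² s⁻¹. We therefore expect a 67-atom run in the cell (19) to give $D\approx(6.2\pm0.3)\times10^{-9}$ m² s⁻¹.

### 4.4 Other technical factors

A half-turn cell is not perfectly homogeneous, because the odd layers in (11) depend on $\mathbf x$. For a unit vector $\mathbf e$, the diffusion coefficient at infinitely long times is the minimum of $\langle(\mathbf e+\nabla\chi)\cdot\mathsf D(\mathbf e+\nabla\chi)\rangle$ over periodic functions $\chi$ [21]. Suppose that $\|\mathsf D-\langle\mathsf D\rangle\|\le\epsilon$ and $\mathsf D\ge d\,I$. Since $\langle\nabla\chi\rangle=0$, completing the square shows that the minimum lies below $\mathbf e\cdot\langle\mathsf D\rangle\mathbf e$ by at most $\epsilon^2/d$.

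Summing the norms of (12) over the odd layers, and leaving aside $\mathsf E$, we may take

$$
\epsilon=1.0\times10^{-3}\,\Phi_0/\ell+1.2\times10^{-2}\,|\Phi_1|/\ell^3 \tag{27}
$$

in the cell (19). In the cell (24), the coefficients are $3.5\times10^{-3}$ and $1.5\times10^{-2}$. The resulting shift is formally of order $L^{-2}$. With the iron parameters above and $\ell=8.3$ Å, however, it is below $10^{-5}D$ in the first cell and $10^{-4}D$ in the second.

Equation (1) treats the atom as a source and probe of flow, and neglects its scattering of the flow returning from the images. We can bound this effect for a rigid no-slip sphere of radius $R_0$ in Stokes flow. Let $\mathbf f$ be a unit force spread over its surface. The mobility of an unconstrained shell is the maximum of $2\int\mathbf f\cdot\mathbf u-2\eta\int|e(\mathbf u)|^2$ over divergence-free fields with no uniform component, where $e$ is the strain rate. The mobility of the sphere is the same maximum over fields that are rigid inside it. The difference is therefore the least value of $2\eta\int|e(\mathbf u-\mathbf v)|^2$, with $\mathbf u$ the shell flow and $\mathbf v$ rigid inside the sphere.

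Inside the sphere, $\mathbf u$ is a constant plus the flow from the images. That flow is smooth on the scale $L$ and has gradient $O(1/\eta L^2)$. Subtract its value at the centre, multiply the vector potential of the remainder by a cutoff supported within $2R_0$, and take the curl as $\mathbf u-\mathbf v$. The difference of mobilities is then $O(R_0^3/\eta L^4)$. The cancellation of the $1/L$ and $1/N$ terms thus holds for a rigid sphere too.

A real liquid has other corrections outside (1), which we can only estimate:

- **Fixed energy and particle number** give a $1/N$ error in any cell [22]. Its relative size is about $[T^2\partial_T^2D/c_v+S_0\,n^2\partial_n^2D]/2ND$. Here $n$ is the number density, $c_v\approx3$ is the ionic heat capacity per atom in units of $k_B$, and $S_0\approx0.01$ is the long-wavelength structure factor. The AKG data vary roughly as $D\propto T^{1.9}n^{-3}$, which gives about $0.35/N$, a tenth of the relative term in (26).
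- **Longitudinal modes** should contribute less, since they are suppressed by $S_0$.
- **Nonlinear coupling of modes** adds terms that are not smooth in $k$ [23]. Relative to the usual $1/L$ correction, they are governed by $\rho k_BT/\eta^2L\approx0.01$.

Errors from the short-range structure of the liquid, represented here by $\mathsf E$, are also not cancelled. This is why we compare cells at equal $\ell$.

A half-turn cell can be simulated with a periodic code. The $N$ atoms and their screw images form a periodic cell of height $2c$ with $P2_1$ symmetry. The energy is half that of the doubled cell, and by symmetry the force on each atom equals its force in that cell. Only $N$ atoms are propagated, with $3N-1$ degrees of freedom, and their paths are followed continuously across the boundaries. A code that ignores the symmetry must treat $2N$ atoms. To gain the full saving in Table I, the orbitals should be separated into those even and odd under the screw motion, which gives two problems of $N$-atom size.

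### 4.5 Dependence on thermodynamic state

The shapes (19) and (24) do not involve $\Phi$, so they serve at every temperature and pressure. The errors that they remove also vary little across the core. In an inverse-power liquid, the fractional error at fixed $N$ and cell shape depends only on one combination of density and temperature, and AKG found this combination to change by less than 10% along the core adiabat. We therefore expect their $D$ to be low by a similar fraction throughout, and the bulk value to be near $6\times10^{-9}$ m² s⁻¹.

## 5. Discussion and conclusions

Within linear hydrodynamics, the size error of the diffusion tensor has two algebraic terms, whatever the microscopic form factor and wavevector-dependent viscosity. In the direction average, one is fixed by the shape of the cell and the other by its topology. Periodic boundaries cannot remove the second, and cannot remove the first in any direction unless $V>1.75\,\ell^3$. A half-turn removes both at $V=1.006\,\ell^3$. A second half-turn cell also removes the algebraic error from the viscosity inferred from displacements.

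What we have improved is the control of size errors on which the AKG transport coefficients rest. We have not recalculated the viscosity of iron, and nothing here challenges their conclusion that it is of order 10 mPa s. The half-turn cells have yet to be tested by simulation. A suitable first test is the AKG reference system with 67 atoms in the cell (19), for which we predict $D\approx7.3\times10^{-9}$ m² s⁻¹, against their periodic value of $6.1\times10^{-9}$ m² s⁻¹.

## Tables

**Table I.** Algebraic size errors in different cells. The two tall periodic cells use the in-plane components of $\mathsf D$, and the others use the direction average. $N$ is the number of iron atoms giving $\ell=8.34$ Å at 10700 kg m⁻³.

| Cell | $V/\ell^3$ | $N$ | $1/L$ error in $D$ | $1/N$ error in $D$ | Algebraic error in $\eta$ from displacements |
|---|---|---|---|---|---|
| Periodic cube | 1 | 67 | $-0.1505\,\Phi_0/L$ | $-0.667\,\Phi_1/V$ | not available |
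| OrthoBoXY [11] | 2.793 | 187 | 0 | $0.004\,\Phi_1/V$ | $O(L^{-2})$ |
| Periodic, triangular base | 2.263 | 152 | 0 | $-0.006\,\Phi_1/V$ | $O(L^{-2})$ |
| Half-turn, Eq. (19) | 1.006 | 67 | 0 | 0 | $O(L^{-2})$ |
| Half-turn, Eq. (24) | 2.529 | 169 | 0 | 0 | none |

**Table II.** Diffusion coefficient of the reference system, in units of $10^{-9}$ m² s⁻¹. The raw values are from Ref. [1].

| $N$ | 67 | 127 | 241 | 499 |
|---|---|---|---|---|
| $L$ (Å) | 8.34 | 10.32 | 12.78 | 16.29 |
| Raw $D$ | 6.1 | 6.2 | 6.4 | 6.5 |
| With $1/L$ correction | 7.63 | 7.44 | 7.40 | 7.28 |
| Eq. (26) | 7.63 | 7.46 | 7.36 | 7.31 |
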